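\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oexp}{O_{\mathrm e}(1)}
\newcommand{\oexp}{o_{\mathrm e}(1)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[A short proof for moderate deviations importance sampling]{A short proof of the performance bound for moderate deviations importance sampling of slow--fast diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morse and Spiliopoulos bounded the second moment of the importance sampling estimator that a subsolution defines for a slow--fast diffusion in the moderate deviations scaling. We give a short proof of their theorem, in both regimes and with no additional hypothesis. Up to a superexponentially small error, the logarithm of the likelihood ratio is an explicit functional of the slow path. Applying this identity to the subsolution and to finitely many linear functions gives the bound. The argument stays under the original measure. It uses no control representation, tightness or occupation measures, and it does not assume the moderate deviations principle.
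\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the main theorem of Morse and Spiliopoulos \cite[Theorem 3.1]{MS20}. That theorem concerns the system
\begin{equation}\label{E:SDE}
\begin{aligned}
dX^\eps_t&=\Big[\frac{\eps}{\delta}b+c\Big](X^\eps_t,Y^\eps_t)\,dt+\sqrt{\eps}\,\sigma(X^\eps_t,Y^\eps_t)\,dW_t,\\
dY^\eps_t&=\frac1\delta\Big[\frac{\eps}{\delta}f+g\Big](X^\eps_t,Y^\eps_t)\,dt+\frac{\sqrt\eps}{\delta}\big[\tau_1(X^\eps_t,Y^\eps_t)\,dW_t+\tau_2(X^\eps_t,Y^\eps_t)\,dB_t\big]
\end{aligned}
\end{equation}
on $[t_0,T]$, started at a fixed $(x_0,y_0)\in\R^n\times\R^d$ and driven by independent Brownian motions $W,B$ in $\R^m$. As $\eps\downarrow0$, the ratio $\eps/\delta$ tends either to $\infty$ (Regime 1) or to some $\gamma\in(0,\infty)$ (Regime 2). The slow motion $X^\eps$ stays near a deterministic path $\bar X$, and its moderate deviations are described by
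\[
\eta^\eps_t=\frac{X^\eps_t-\bar X_t}{\sqrt\eps\,h(\eps)},\qquad h(\eps)\to\infty,\quad \sqrt\eps\,h(\eps)\to0 .
\]

The quantity to be simulated is $\E\exp\{-h^2(\eps)H(\eta^\eps_T)\}$. Following Dupuis and Wang \cite{DW07}, one builds a change of measure from a subsolution $\check U$ of the limiting Hamilton--Jacobi--Bellman equation. The theorem of \cite{MS20} says that the second moment of the resulting estimator decays at rate at least $G(t_0,0)+\check U(t_0,0)$, where $G$ is the limiting value function.

The proof in \cite{MS20} follows the weak convergence method. It writes the second moment as the value of a stochastic control problem \cite[Lemma 4.3]{DSW12}, reduces to controls of bounded energy, and proves moment bounds and tightness for the controlled system. It then identifies the limit by adapting the proof of the moderate deviations principle in \cite{MS17}, which rests on occupation measures and viable pairs. The related results for recursive algorithms \cite{DJ17} and for reaction--diffusion equations \cite{GSS22} also use weak convergence. We know of no other proof of the theorem.

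Our proof rests on one identity, Proposition \ref{P:identity}. Let $e^{h^2\ell[V]}$ be the likelihood ratio associated with a smooth function $V$, and let $\Lambda$ be the Hamiltonian. Then, up to a superexponentially small error,
\[
\ell[V]=V(T,\eta^\eps_T)-V(t_0,0)-\int_{t_0}^T\big[\partial_sV+\Lambda(s,\eta^\eps_s,\nabla V)\big]\,ds .
\]
For $V=\check U$ this bounds the likelihood ratio path by path and produces the term $\check U(t_0,0)$. For linear $V$, together with $\E e^{-h^2\ell[V]}\le1$, it produces the term $G(t_0,0)$. The identity comes from It\^o's formula, with the remainders controlled by a single random variable, the energy of the fast motion.

The ingredients have precedents. The closest is the work of Guillin and Liptser \cite{GL05}, following Liptser and Spokoiny \cite{LS99}. They derive moderate deviations for integral functionals from a corrector and exponential martingale inequalities, under more restrictive assumptions on the coefficients and the scaling. Our three lemmas in Section \ref{SS:identity} follow their method. Verification arguments with subsolutions appear in \cite{DW07,DSZ15}, and related Lyapunov inequalities in \cite{BGL12}. Guyader and Touchette \cite{GT20} study efficiency through the joint behavior of the observable and the log-likelihood ratio. The use of finitely many linear functions is the classical argument for the G\"artner--Ellis upper bound \cite{DZ98}. What we add is the identity for \eqref{E:SDE} and the observation that it yields both terms of the bound.

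Section \ref{S:prelim} fixes the setting, and Section \ref{S:main} contains the theorem and its proof. Section \ref{S:growth} shows that a bounded gradient of $\check U$ cannot be replaced by a linearly growing one. Appendix \ref{S:appendix} proves the estimate for the Poisson equation, which \cite{MS20} quotes from the literature. It also proves a lemma that is needed only when $\sigma$ is discontinuous in $y$.

\section{Moderate deviations quantities and preliminaries on importance sampling}\label{S:prelim}

\subsection{Notation and assumptions}

We shift time so that $t_0=0$, and we drop $\eps$ from $X,Y,\eta$ and $h$. Put
\[
Z=(W,B),\qquad \tau=(\tau_1,\tau_2),\qquad \beta=\sqrt\eps\,h,\qquad \rho=\delta/\eps,\qquad \nu=\delta^2/\eps .
\]
In both regimes $\rho$ is bounded, so that
\begin{equation}\label{E:scales}
\nu h^2=(\rho\beta)^2\to0 .
\end{equation}
All statements are for sufficiently small $\eps$, and constants $C$ do not depend on $\eps$. We write $A:A'=\operatorname{Tr}(A^\T A')$. The pair $(X,Y)$ may be any solution of \eqref{E:SDE}. The following conditions list what we use of the hypotheses of \cite{MS20}. In them, ``H\"older'' means H\"older continuous in $y$ with a fixed exponent $r\in(0,1)$, uniformly over $x$ and over unit balls in $y$.

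\begin{condition}\label{C:growth}
\begin{enumerate}[(i)]
\item The functions $b,c$ and their first two $x$-derivatives are continuous and H\"older. They are bounded by $C(1+|y|^{q_b})$ and $C(1+|y|^{q_c})$, respectively.
\item The Borel function $\sigma$ is Lipschitz in $x$, uniformly for $y$ in bounded sets, and $|\sigma|\le C(1+|y|^{q_\sigma})$.
\item The functions $f,g,\tau$ are Lipschitz, and their first two $x$-derivatives are bounded, continuous and H\"older. The function $g$ is bounded.
\item The exponents $q_b,q_c,q_\sigma\ge0$ satisfy $\max\{q_b,q_c\}+q_\sigma<1$.
\end{enumerate}
\end{condition}

\begin{condition}\label{C:ergodic}
The matrix $\tau\tau^\T$ is bounded and uniformly positive definite. For some $c_0>0$,
\[
|f(x,y)|\le C(1+|y|),\qquad \langle f(x,y),y\rangle\le C-c_0|y|^2 .
\]
\end{condition}

Since $g$ is bounded, these two inequalities follow from the form $-\Gamma y+\zeta(x,y)$ that \cite[Condition 2.2]{MS20} imposes on $f$ or on $\gamma f+g$. The generator of the fast motion with $x$ frozen is
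\[
\opL_x=\begin{cases} f\cdot\nabla_y+\frac12\tau\tau^\T:\nabla_y^2,&\text{Regime 1},\\[2pt]
(\gamma f+g)\cdot\nabla_y+\frac\gamma2\tau\tau^\T:\nabla_y^2,&\text{Regime 2}.\end{cases}
\]
It has a unique invariant law $\mu_x$, which has a density and whose moments are bounded uniformly in $x$ \cite{PV01}. We write $\bar F(x)=\int F(x,y)\,\mu_x(dy)$.

\begin{condition}\label{C:center}
In Regime 1, $\bar b=0$. Let $j^\eps=\rho/\beta$ in Regime 1 and $j^\eps=(\rho^{-1}-\gamma)/\beta$ in Regime 2. Then $j^\eps$ has a finite limit $j$.
\end{condition}

\subsection{The limiting coefficients}

In Regime 1, let $\chi$ solve $\opL_x\chi=-b$ and put $\lambda=c+(\nabla_y\chi)g$. In Regime 2, put $\lambda=\gamma b+c$. In both regimes let $\Phi$ solve $\opL_x\Phi=\bar\lambda-\lambda$, and in Regime 2 set $\chi=\Phi$. We always take solutions of polynomial growth; their $y$-gradients are unique.

Fix $q_w$ with $\max\{q_b,q_c\}<q_w<1-q_\sigma$, and let $w(y)=(1+|y|^2)^{q_w/2}$. By Lemma \ref{L:Poisson}, $\bar\lambda\in\mathcal C^2_b$, and both $\Psi=\chi$ and $\Psi=\Phi$ can be chosen to be $\mathcal C^2$ functions with
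\begin{equation}\label{E:corrector}
|\Psi|+|\nabla_x\Psi|+|\nabla_y\Psi|+|\nabla_x^2\Psi|+|\nabla_x\nabla_y\Psi|\le Cw(y).
\end{equation}
The path $\bar X$ solves $\dot{\bar X}=\bar\lambda(\bar X)$ with $\bar X_0=x_0$. Define
\[
\alpha=(\sigma,0)+(\nabla_y\chi)\tau,\qquad
k=\begin{cases}(\nabla_y\Phi)g,&\text{Regime 1},\\ b-\gamma^{-1}\big[(\nabla_y\Phi)g+\lambda-\bar\lambda\big],&\text{Regime 2},\end{cases}
\]
and
\[
\kappa(x,\eta)=\nabla\bar\lambda(x)\eta+j\bar k(x),\qquad q(x)=\int\alpha\alpha^\T(x,y)\,\mu_x(dy).
\]
Since $\lambda-\bar\lambda$ is centered, $\alpha=(\alpha_1,\alpha_2)$, $\kappa$ and $q$ are the coefficients of \cite[Theorem 2.1]{MS20}. Note that
\begin{equation}\label{E:subquadratic}
|k|+|\alpha|^2\le C(1+|y|)^{p}\quad\text{for some }p<2 .
\end{equation}
For a terminal cost $H$, let
\[
G(0,0)=\inf_\xi\{S(\xi)+H(\xi_T)\},\qquad
S(\xi)=\frac12\int_0^T\big|q^{-1/2}(\bar X_s)\big(\dot\xi_s-\kappa(\bar X_s,\xi_s)\big)\big|^2ds,
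\]
where $\xi$ ranges over absolutely continuous paths with $\xi_0=0$. If $q$ is singular, the inverse is taken on its range and the integrand is infinite elsewhere.

\subsection{Importance sampling and subsolutions}

The Hamiltonian is
\[
\Lambda(s,\eta,\theta)=\langle\kappa(\bar X_s,\eta),\theta\rangle-\tfrac12\langle\theta,q(\bar X_s)\theta\rangle .
\]

\begin{definition}
A function $\check U\in\mathcal C^{1,2}([0,T]\times\R^n)$ is a subsolution if $\check U(T,\cdot)\le H$ and $\partial_s\check U+\Lambda(s,\eta,\nabla\check U)\ge0$ on $(0,T)\times\R^n$.
\end{definition}

To any $V\in\mathcal C^{1,2}([0,T]\times\R^n)$ we attach
\[
u^V_s=-\alpha^\T(\bar X_s,Y_s)\nabla V(s,\eta_s),\qquad
\ell[V]=\frac12\int_0^T|u^V_s|^2ds-\frac1h\int_0^T\langle u^V_s,dZ_s\rangle .
\]
Since $e^{-h^2\ell[V]}$ is a stochastic exponential,
\begin{equation}\label{E:super}
\E e^{-h^2\ell[V]}\le1 .
\end{equation}
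The scheme of \cite{MS20} samples from $d\tilde\PP=e^{-h^2\ell[\check U]}d\PP$ and returns $e^{-h^2H(\eta_T)}\,d\PP/d\tilde\PP$. Its second moment is
\begin{equation}\label{E:Q}
Q^\eps=\tilde\E\Big[e^{-2h^2H(\eta_T)}\Big(\frac{d\PP}{d\tilde\PP}\Big)^2\Big]=\E\exp\big\{h^2\big(\ell[\check U]-2H(\eta_T)\big)\big\}.
\end{equation}

\subsection{Exponential orders of magnitude}

Let $R=R^\eps$ be a random vector or a process on $[0,T]$, and let $\|R\|=\sup_t|R_t|$. Consider
\[
\limsup_{\eps\downarrow0}h^{-2}\log\PP(\|R\|>a).
\]
We write $R=\Oexp$ if this tends to $-\infty$ as $a\to\infty$, and $R=\oexp$ if it equals $-\infty$ for every $a>0$. Three rules will be used.

\begin{enumerate}
\item[(R1)] Sums and products behave as they do for the usual $O$ and $o$. If $R=\Oexp$, $R'=R+\oexp$ and $\varphi$ is continuous, then $\varphi(R)=\Oexp$ and $\varphi(R')=\varphi(R)+\oexp$.
\item[(R2)] If $\phi$ is progressively measurable and $\int_0^T|\phi_s|^2ds$ is $\Oexp$, respectively $\oexp$, then so is the process $h^{-1}\int_0^t\phi_s\,dZ_s$.
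\item[(R3)] If $R'=\Oexp$ and $\|R\|1_{\{\|R'\|\le N\}}\le a+\oexp$ for all $a,N>0$, then $R=\oexp$.
\end{enumerate}

Rules (R1) and (R3) follow from the union bound and uniform continuity on compact sets. Rule (R2) follows, coordinate by coordinate, from the exponential martingale inequality
\[
\PP\Big(\Big\|\frac1h\int_0^\cdot\langle\phi_s,dZ_s\rangle\Big\|>a,\ \int_0^T|\phi_s|^2ds\le v\Big)\le2e^{-h^2a^2/(2v)},
\]
by taking $v=a$ in the first case and letting $v\downarrow0$ in the second.

\section{Statement and proof of the main result}\label{S:main}

\begin{theorem}[Morse and Spiliopoulos]\label{T:main}
Assume Conditions \ref{C:growth}--\ref{C:center}, in either regime. Let $H\ge0$ be continuous, and let $\check U$ be a subsolution with bounded gradient $\nabla\check U$. Then $\tilde\PP$ is a probability measure for small $\eps$, and
\[
\liminf_{\eps\downarrow0}-\frac1{h^2}\log Q^\eps\ge G(0,0)+\check U(0,0).
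\]
\end{theorem}

\begin{remark}
In \cite[Theorem 3.1]{MS20}, $H$ and $\nabla^2\check U$ are also assumed to be bounded. Neither bound is needed here.
\end{remark}

We first deduce the theorem from the following proposition, which is proved in Section \ref{SS:identity}.

\begin{proposition}\label{P:identity}
Under Conditions \ref{C:growth}--\ref{C:center} we have $\eta=\Oexp$, and for every $V\in\mathcal C^{1,2}([0,T]\times\R^n)$,
\begin{equation}\label{E:identity}
\ell[V]=V(T,\eta_T)-V(0,0)-\int_0^T\big[\partial_sV(s,\eta_s)+\Lambda\big(s,\eta_s,\nabla V(s,\eta_s)\big)\big]ds+\oexp .
\end{equation}
If $\nabla V$ is bounded, then also $\E e^{-h^2\ell[V]}=1$ and $\E e^{2h^2\ell[V]}\le e^{Ch^2}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
By the last assertion of the proposition, $\tilde\PP$ is a probability measure. By \eqref{E:identity} and the two subsolution inequalities,
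\begin{equation}\label{E:first}
\ell[\check U]\le H(\eta_T)-\check U(0,0)+\oexp .
\end{equation}

Next we apply \eqref{E:identity} to linear functions. Let $\dot J_s=-J_s\nabla\bar\lambda(\bar X_s)$ with $J_T$ the identity matrix, and put
\[
\eta^*=j\int_0^TJ_s\bar k(\bar X_s)\,ds,\qquad \Sigma=\int_0^TJ_sq(\bar X_s)J_s^\T ds,\qquad
I_\theta(z)=\langle\theta,z-\eta^*\rangle-\tfrac12\langle\theta,\Sigma\theta\rangle .
\]
For $V_\theta(s,\eta)=-\langle\theta,J_s\eta\rangle$, the integrand in \eqref{E:identity} equals $-j\langle\theta,J_s\bar k\rangle-\frac12\langle\theta,J_sqJ_s^\T\theta\rangle$. Hence
\begin{equation}\label{E:second}
-\ell[V_\theta]=I_\theta(\eta_T)+\oexp .
\end{equation}

For every $z\in\R^n$ there is a $\theta$ with $H(z)+I_\theta(z)\ge G(0,0)$. Indeed, if $z-\eta^*=\Sigma\theta$, then the solution of $\dot\xi_s=\kappa(\bar X_s,\xi_s)+q(\bar X_s)J_s^\T\theta$, $\xi_0=0$, has $\xi_T=z$ and $S(\xi)=\frac12\langle\theta,\Sigma\theta\rangle=I_\theta(z)$. If $z-\eta^*$ is not in the range of $\Sigma$, then $I_\theta(z)$ is unbounded above for $\theta\in\ker\Sigma$.

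Fix $a,N>0$. By continuity and compactness there are $\theta_1,\dots,\theta_L$ such that
\begin{equation}\label{E:cover}
H(z)+\max_{l\le L}I_{\theta_l}(z)\ge G(0,0)-a\qquad\text{for }|z|\le N .
\end{equation}
Let $E$ be the event that $|\eta_T|\le N$ and that the errors in \eqref{E:first} and in \eqref{E:second}, for $\theta_1,\dots,\theta_L$, are at most $a$ in absolute value. On $E$, \eqref{E:first}--\eqref{E:cover} give
\[
\ell[\check U]-2H(\eta_T)\le-G(0,0)-\check U(0,0)+3a+\max_{l\le L}\big(-\ell[V_{\theta_l}]\big).
\]
We insert this in \eqref{E:Q} and use \eqref{E:super}. On $E^c$ we use $H\ge0$ and the Cauchy--Schwarz inequality. The result is
\[
Q^\eps\le L\,e^{-h^2(G(0,0)+\check U(0,0)-3a)}+\big(e^{Ch^2}\,\PP(E^c)\big)^{1/2},
\]
with $C$ independent of $a$ and $N$. Since $\eta=\Oexp$, the quantity $\limsup_\eps h^{-2}\log\PP(E^c)$ tends to $-\infty$ as $N\to\infty$. Letting $\eps\downarrow0$, then $N\to\infty$, and then $a\downarrow0$ proves the theorem.
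\end{proof}

\subsection{The identity for the likelihood ratio}\label{SS:identity}

Conditions \ref{C:growth}--\ref{C:center} are in force. Inside integrals, functions of $(x,y)$ written without arguments are evaluated at $(X_s,Y_s)$. The remainders will be bounded in terms of the energy
\[
\Theta=\nu\sup_{t\le T}(1+|Y_t|^2)+\int_0^T(1+|Y_s|^2)\,ds .
\]

\begin{lemma}\label{L:energy}
There is a constant $K$ such that, for each $a>0$, $\E e^{ah^2\Theta}\le2e^{aKh^2}$ when $\eps$ is small. In particular, $\Theta=\Oexp$.
\end{lemma}

\begin{proof}
Since $\rho g$ and $\tau$ are bounded, $2\langle y,f+\rho g\rangle+\tau:\tau\le C-c_0|y|^2$. It\^o's formula therefore gives
\[
\nu|Y_t|^2+c_0\int_0^t|Y_s|^2ds\le C+\frac{\nu}{\vartheta}M_t,\qquad M_t=\frac{2\vartheta}{\sqrt\nu}\int_0^t\langle Y_s,\tau\,dZ_s\rangle,
\]
for any $\vartheta>0$. Fix $\vartheta$, independent of $\eps$, so small that
\[
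\frac{\nu}{2\vartheta}\langle M\rangle_t=2\vartheta\int_0^t|\tau^\T Y_s|^2ds\le\frac{c_0}2\int_0^t|Y_s|^2ds .
\]
Subtracting, we find $\Theta\le K(1+\nu D)$, where $D=\sup_t(M_t-\frac12\langle M\rangle_t)$. The maximal inequality for the supermartingale $e^{M-\langle M\rangle/2}$ gives $\PP(D>v)\le e^{-v}$, so $\E e^{D/2}\le2$. By \eqref{E:scales}, $aK\nu h^2\le\frac12$ for small $\eps$, and the bound follows. Chebyshev's inequality then gives $\Theta=\Oexp$.
\end{proof}

Let $\opL^\eps=(f+\rho g)\cdot\nabla_y+\frac12\tau\tau^\T:\nabla_y^2$, and let $\Psi\in\mathcal C^2$ satisfy \eqref{E:corrector}. It\^o's formula, multiplied by $\delta/\beta=\sqrt\nu/h$, reads
\begin{align*}
&\frac1{\rho\beta}\int_0^t\opL^\eps\Psi\,ds+\frac1h\int_0^t(\nabla_y\Psi)\tau\,dZ_s
=\frac{\sqrt\nu}{h}\big[\Psi(X_t,Y_t)-\Psi(x_0,y_0)\big]-\frac\delta h\int_0^t(\nabla_x\Psi)\sigma\,dW_s\\
&\hspace{3cm}-\frac{\sqrt\eps}{h}\int_0^t\Big[(\nabla_x\Psi)(b+\rho c)+\sigma\tau_1^\T:\nabla_x\nabla_y\Psi+\frac\delta2\sigma\sigma^\T:\nabla_x^2\Psi\Big]ds .
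\end{align*}
The first term on the right is at most $C\sqrt\Theta/h$ in norm. By the choice of $q_w$, both $|(\nabla_x\Psi)\sigma|^2$ and the last integrand are bounded by $C(1+|y|^2)$. Lemma \ref{L:energy} and (R2) thus give
\begin{equation}\label{E:Ito}
\frac1{\rho\beta}\int_0^t\opL^\eps\Psi\,ds+\frac1h\int_0^t(\nabla_y\Psi)\tau\,dZ_s=\oexp .
\end{equation}
The next two lemmas both come from this formula.

\begin{lemma}\label{L:eta}
We have $\eta=\Oexp$, $X=\bar X+\oexp$ and $\eta=\hat\eta+\oexp$, where
\[
\hat\eta_t=\int_0^t\big[\nabla\bar\lambda(\bar X_s)\eta_s+jk\big]ds+\frac1h\int_0^t\alpha\,dZ_s .
\]
\end{lemma}

\begin{proof}
In Regime 1, $\opL^\eps=\opL_x+\rho g\cdot\nabla_y$, and we take $\Psi=\chi+\rho\Phi$. In Regime 2, $\opL^\eps=\gamma^{-1}\opL_x+(\rho-\gamma^{-1})g\cdot\nabla_y$, and we take $\Psi=\Phi$. In either case the Poisson equations give
\[
\rho^{-1}b+c+\rho^{-1}\opL^\eps\Psi=\bar\lambda+\beta j^\eps k .
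\]
Add \eqref{E:Ito} to the equation for $\eta=(X-\bar X)/\beta$. The martingale that $\rho\Phi$ contributes in Regime 1 is $\oexp$, because $\rho\to0$. Hence
\[
\eta_t=\int_0^t\frac{\bar\lambda(\bar X_s+\beta\eta_s)-\bar\lambda(\bar X_s)}{\beta}\,ds+j^\eps\int_0^tk\,ds+\frac1h\int_0^t\alpha\,dZ_s+\oexp .
\]
The first integrand is bounded by $C|\eta_s|$. The other terms are $\Oexp$ by \eqref{E:subquadratic}, Lemma \ref{L:energy} and (R2). Gronwall's inequality gives $\eta=\Oexp$, and so $X-\bar X=\beta\eta=\oexp$. Finally, $j^\eps\to j$, and the first integrand differs from $\nabla\bar\lambda(\bar X_s)\eta_s$ by at most $C\beta\|\eta\|^2=\oexp$.
\end{proof}

Write $z=(t,x,\eta)$, $z_s=(s,X_s,\eta_s)$ and $\bar z_s=(s,\bar X_s,\eta_s)$.

\begin{lemma}\label{L:average}
Let $F(z,y)$ be Borel and let $p<2$. Suppose that, for every $N$, the functions $F(\cdot,y)$ with $|y|\le N$ are equicontinuous on $\{|z|\le N\}$, and that $|F(z,y)|\le C_N(1+|y|)^p$ for $|z|\le N$ and all $y$. Then
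\begin{equation}\label{E:average}
\int_0^TF(z_s,Y_s)\,ds=\int_0^T\!\!\int F(\bar z_s,y)\,\mu_{\bar X_s}(dy)\,ds+\oexp .
\end{equation}
\end{lemma}

\begin{proof}
First let $F_0(y)$ be bounded, with compact support. We claim that
\[
A_t:=\int_0^t\big[F_0(Y_s)-\bar F_0(\bar X_s)\big]ds=\oexp .
\]
If $F_0$ is smooth, Lemma \ref{L:Poisson} shows that $\bar F_0$ is Lipschitz and that $\opL_x\Psi=\bar F_0-F_0$ has a solution satisfying \eqref{E:corrector}. Multiplying \eqref{E:Ito} by $\rho\beta\to0$ gives $\int_0^t\opL^\eps\Psi\,ds=\oexp$. The operator $\opL^\eps$ is a fixed positive multiple of $\opL_x$ plus a vanishing multiple of $g\cdot\nabla_y$. Since $X=\bar X+\oexp$, the claim follows. It extends to continuous $F_0$ by uniform approximation, and then to Borel $F_0$ by Lemma \ref{L:Borel}.

Next let $F=\varphi(z)F_0(y)$ with $\varphi$ smooth. By Lemma \ref{L:eta} and (R1), we may replace both $\varphi(z_s)$ and $\varphi(\bar z_s)$ by $\varphi_s=\varphi(s,\bar X_s,\hat\eta_s)$. The difference of the two integrals in \eqref{E:average} then becomes
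\[
\int_0^T\varphi_s\,dA_s=\varphi_TA_T-\int_0^TA_s\,d\varphi_s .
\]
By It\^o's formula, $d\varphi_s=\phi^0_s\,ds+h^{-1}\phi^1_s\,dZ_s$ with $\int_0^T(|\phi^0_s|+|\phi^1_s|^2)\,ds\le\Oexp\,\Theta$. So the difference is $\oexp$, by (R1) and (R2).

For general $F$, fix $a,N>0$. Take a continuous cutoff $\psi(y)$ equal to $1$ on a large ball, a fine smooth partition of unity $(\varphi_l)$ on $\{|z|\le N\}$, and points $z^l$ of this set in the supports of the $\varphi_l$. We can arrange that
\[
\Big|F(z,y)-\sum_l\varphi_l(z)F(z^l,y)\psi(y)\Big|\le a(1+|y|^2)\qquad\text{for }|z|\le N .
\]
The finite sum satisfies \eqref{E:average}. On the event $\{\Theta+\|z_\cdot\|+\|\bar z_\cdot\|\le N\}$, replacing $F$ by this sum changes each integral by at most $a(N+C)$. Since $a$ is arbitrary, (R3) finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:identity}]
Lemma \ref{L:eta} gives $\eta=\Oexp$. Apply It\^o's formula to $V(s,\hat\eta_s)$. The second order term is $h^{-2}\Oexp$. By (R1) and (R2), we may replace $\hat\eta$ by $\eta$ in the arguments of $V$ and its first derivatives. Lemma \ref{L:average}, applied to $|\alpha(x,y)-\alpha(\bar X_t,y)|^2$, gives
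\[
\int_0^T|\alpha(X_s,Y_s)-\alpha(\bar X_s,Y_s)|^2ds=\oexp .
\]
By (R2), the stochastic integral is therefore
\[
-\frac1h\int_0^T\langle u^V_s,dZ_s\rangle+\oexp=\ell[V]-\frac12\int_0^T|u_s^V|^2ds+\oexp .
\]
Thus
\[
V(T,\eta_T)-V(0,0)=\ell[V]+\int_0^TF(z_s,Y_s)\,ds+\oexp,
\]
where, with the derivatives of $V$ taken at $(t,\eta)$,
\[
F(t,x,\eta,y)=\partial_tV+\big\langle\nabla V,\nabla\bar\lambda(\bar X_t)\eta+jk(x,y)\big\rangle-\tfrac12\big|\alpha^\T(\bar X_t,y)\nabla V\big|^2 .
\]
At $x=\bar X_t$, the $\mu_x$-average of $F$ is exactly $\partial_tV+\Lambda(t,\eta,\nabla V)$. Lemma \ref{L:average} now gives \eqref{E:identity}.

If $\nabla V$ is bounded, then $\int_0^T|u^V_s|^2ds\le C\Theta$. Lemma \ref{L:energy} and Novikov's criterion give $\E e^{-h^2\ell[V]}=1$. Let $\mathcal E$ be the terminal value of the stochastic exponential of $-4h\int\langle u^V,dZ\rangle$. Then
\[
\E e^{2h^2\ell[V]}=\E\Big[\mathcal E^{1/2}e^{5h^2\int_0^T|u^V_s|^2ds}\Big]\le\big(\E e^{10Ch^2\Theta}\big)^{1/2}\le e^{C'h^2},
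\]
by the Cauchy--Schwarz inequality and Lemma \ref{L:energy}.
\end{proof}

\section{On the growth of the subsolution}\label{S:growth}

The bound on $\nabla\check U$ entered only through the last assertion of Proposition \ref{P:identity}. Theorem \ref{T:main} therefore holds for every subsolution with $\E e^{-h^2\ell[\check U]}=1$ and $\E e^{2h^2\ell[\check U]}\le e^{Ch^2}$.

Separately from its main theorem, \cite[Section 4]{MS20} sketches an extension to unbounded gradients. When $b,c,\sigma$ are bounded, Condition 4.1 there allows linear growth of $\nabla\check U$. We do not treat sublinear growth, but we note that the conclusion can fail for linear growth.

Take $n=d=m=1$, $\delta=\eps$, $T=2$, $x_0=0$, and
\[
b=g=\tau_1=0,\qquad \sigma=\tau_2=1,\qquad f=-y,\qquad c=-\sin x,\qquad H=0 .
\]
Then $\bar X=0$, $\kappa(0,\eta)=-\eta$, $\alpha=(1,0)$ and $q=1$, so $\check U=-\eta^2$ is a subsolution. Put $\xi=X/\sqrt\eps$. Since $\|\xi-W\|\le2/\sqrt\eps$, Bene\v{s}'s criterion shows that $\tilde\PP$ is a probability measure, and It\^o's formula for $\xi^2$ gives
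\[
h^2\ell[\check U]=2\int_0^2\xi_s^2\,ds-2\int_0^2\xi_s\,dW_s\ge2\int_0^2W_s^2\,ds-W_2^2-C_\eps(1+\|W\|).
\]
Write $W_s=\zeta\sin(\pi s/2)+W'_s$, where $\zeta=\frac2\pi\int_0^2\cos(\pi s/2)\,dW_s$. The variable $\zeta$ is independent of $W'$, and its density is proportional to $e^{-\pi^2\zeta^2/8}$. Given $W'$, the lower bound above is $2\zeta^2-O(1+|\zeta|)$. Since $2>\pi^2/8$, we get $Q^\eps=\infty$ for every $\eps$.

\appendix

\section{Two auxiliary lemmas}\label{S:appendix}

The first lemma does not involve $\eps$. It is the estimate quoted in \cite[Theorem A.1]{MS20} from Pardoux and Veretennikov \cite{PV01,PV03}; see also \cite{XZ26} for estimates in weighted H\"older spaces. We include a proof because the exact growth exponent matters. The device of following the flow of the drift is taken from \cite{KP10}.

Let $\|F\|_s=\sup_yw(y)^{-1}\|F\|_{\mathcal C^s(B_1(y))}$, where $B_R(y)$ is the ball of radius $R$ about $y$. Let $\mathcal G^s$ be the class of functions $F(x,y)$ such that, for $l=0,1,2$, the derivative $\nabla_x^lF$ is continuous and $\sup_x\|\nabla^l_xF(x,\cdot)\|_s<\infty$.

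\begin{lemma}\label{L:Poisson}
Assume Conditions \ref{C:growth} and \ref{C:ergodic}. If $F\in\mathcal G^r$, then $\bar F\in\mathcal C_b^2$, and $\opL_x\Psi=\bar F-F$ has a solution $\Psi\in\mathcal G^{2+r}$. Solutions of polynomial growth are unique up to adding a function of $x$.
\end{lemma}

Functions in $\mathcal G^{2+r}$ are $\mathcal C^2$ and satisfy \eqref{E:corrector}. We have $b,c\in\mathcal G^r$, and $\chi\in\mathcal G^{2+r}$ implies $(\nabla_y\chi)g\in\mathcal G^r$. So the lemma applies to both $\chi$ and $\Phi$.

\begin{proof}
Write $\opL_x=\mathsf b\cdot\nabla_y+\mathsf a:\nabla_y^2$. We first fix $x$; all constants will be uniform in $x$.

Let $P_t$ be the semigroup of $\opL_x$. Condition \ref{C:ergodic} gives $\opL_xw\le C-c_1w$ with $c_1>0$. For every $R$, the density of $P_1$ is bounded below on $B_R(0)\times B_R(0)$, by the lower bound for the Dirichlet heat kernel of $B_{R+1}(0)$ \cite{A68}. Harris's theorem \cite{HM11} states that such a drift inequality and such a minorization imply
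\[
|P_tF-\mu_x(F)|\le Ce^{-c_2t}\,w\,\sup|F/w|,
\]
with $C$ and $c_2>0$ depending only on their constants. Hence $u=\int_0^\infty(P_tF-\mu_x(F))\,dt$ satisfies $|u|\le C\|F\|_rw$. It solves $\opL_xu=\mu_x(F)-F$ \cite[Theorem 1]{PV01}, and it is locally $\mathcal C^{2+r}$ by elliptic regularity. The last display also holds for every positive power of $w$. So if $u'$ has polynomial growth and $\opL_xu'$ is a constant, Dynkin's formula shows that this constant is zero and that $u'$ is constant.

To bound derivatives near $y$, let $\dot y_t=\mathsf b(y_t)$ with value $y$ at $t=0$, and put $v(t,z)=u(y_t+z)$. On $(-1,1)\times B_2(0)$,
\[
\partial_tv+\mathsf a(y_t+z):\nabla^2v+\big[\mathsf b(y_t+z)-\mathsf b(y_t)\big]\cdot\nabla v=\mu_x(F)-F(y_t+z).
\]
The coefficients are continuous, bounded and Lipschitz in $z$, and $\mathsf a$ is elliptic, all uniformly in $y$. For such equations, the interior Schauder estimate of Brandt \cite{B69} bounds $\|v(0,\cdot)\|_{\mathcal C^{2+r}(B_1(0))}$ by a constant times the sum of $\sup|v|$ and the supremum over $t$ of the $\mathcal C^r(B_2(0))$ norm of the right side. The constant does not depend on any regularity in $t$. Since $w(y_t+z)\le Cw(y)$, we get $\|u\|_{2+r}\le C\|F\|_r$.

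Thus there is a unique pair $\mathcal S_xF=(u,e)$, with $e\in\R$, such that $\opL_xu=e-F$, $u(0)=0$ and $\|u\|_{2+r}<\infty$. It satisfies $e=\mu_x(F)$ and $|e|+\|u\|_{2+r}\le C\|F\|_r$. If $x_l\to x$ and $F_l\to F$ pointwise with $\|F_l\|_r$ bounded, then $\mathcal S_{x_l}F_l\to\mathcal S_xF$ in $\mathcal C^2_{\mathrm{loc}}\times\R$, by the Arzel\`a--Ascoli theorem and uniqueness.

Now let $F\in\mathcal G^r$, $F_x=F(x,\cdot)$ and $(\Psi_x,\bar F(x))=\mathcal S_xF_x$. Then
\[
\mathcal S_{x'}F_{x'}-\mathcal S_xF_x=\mathcal S_{x'}\big[F_{x'}-F_x+(\opL_{x'}-\opL_x)\Psi_x\big].
\]
By Condition \ref{C:growth}(iii), the bracket has $\|\cdot\|_r$ norm at most $C|x'-x|$. Passing to the limit in difference quotients gives
\[
\partial_{x_i}(\mathcal S_xF_x)=\mathcal S_x\big[\partial_{x_i}F_x+(\partial_{x_i}\opL_x)\Psi_x\big].
\]
The new bracket and its first $x$-derivatives are continuous and bounded in $\|\cdot\|_r$. The same step therefore applies once more and gives the second derivatives.
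\end{proof}

The second lemma is needed only because $\sigma$ is not assumed to be continuous in $y$.

\begin{lemma}\label{L:Borel}
If $\int_0^t[F_0(Y_s)-\bar F_0(\bar X_s)]\,ds=\oexp$ for all continuous $F_0$ with compact support, then the same holds for all bounded Borel $F_0$ with compact support.
\end{lemma}

\begin{proof}
We use Krylov's estimate \cite[Chapter 2, \S3]{K80}: if $d\xi_t=\mathsf b_t\,dt+\mathsf s_t\,dZ_t$ in $\R^d$, with progressively measurable coefficients bounded by $K$, then for every Borel function $F$,
\[
\E\Big[\int_0^1(\det\mathsf s_t\mathsf s_t^\T)^{1/d}|F(\xi_t)|\,dt\,\Big|\,\mathcal F_0\Big]\le C(d,K)\|F\|_{L^d}.
\]
Apply it to the image of $t\mapsto Y_{(s+\nu t)\wedge T}$ under the diffeomorphism $y\mapsto y/\sqrt{1+|y|^2}$. This process has bounded coefficients, and before time $T$ it is uniformly nondegenerate while $|Y|\le R$.

Let $0\le F\le1_{B_R(0)}$. Then $\Delta_s=\nu^{-1}\int_s^{(s+\nu)\wedge T}F(Y_t)\,dt$ lies in $[0,1]$, and the estimate gives $\E[\Delta_s\,|\,\mathcal F_s]\le C_R\|F\|_{L^d}$. Using $e^{\Delta}\le1+2\Delta$ and conditioning successively at $s=0,\nu,2\nu,\dots$, we obtain
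\[
\E\exp\Big\{\frac1\nu\int_0^TF(Y_t)\,dt\Big\}\le\exp\Big\{\frac{C_R'\|F\|_{L^d}}{\nu}\Big\}.
\]
By Chebyshev's inequality and \eqref{E:scales}, $\int_0^TF(Y_t)\,dt\le C'_R\|F\|_{L^d}+\oexp$.

Now choose continuous $F_l\to F_0$ almost everywhere, uniformly bounded and supported in a common ball. By the above, $\int_0^T|F_0-F_l|(Y_s)\,ds\le a_l+\oexp$ with $a_l\to0$. Also $\int_0^T|\bar F_0-\bar F_l|(\bar X_s)\,ds\to0$, because each $\mu_x$ has a density. Rule (R3) completes the proof.
\end{proof}

\end{document}
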